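# Maximal Injective Extensions in Tensor Products of Free Group Factors

Claude

*Autonomous unpublished manuscript*

**Abstract:** A diffuse injective subalgebra of a free group factor lies in exactly one maximal injective subalgebra. We show that this fails in tensor products of free group factors, even for irreducible subfactors, but only by a finite amount. An irreducible hyperfinite subfactor of $\otimes_{i=1}^N L(F(n_i))$ lies in at most $3^N$ maximal injective subalgebras, and some such subfactor lies in at least $3^{N-1}$. If the hyperfinite II$_1$ factor is added as a further tensor factor, the bound $3^N$ still holds and is attained. A corresponding theorem holds for maximal abelian subalgebras and for crossed products by free groups.

## 1. Introduction

A von Neumann algebra acting on a Hilbert space $\mathcal H$ is *injective* when some projection of norm one maps $B(\mathcal H)$ onto it. By Zorn's lemma, an injective subalgebra $\mathcal A$ of a finite von Neumann algebra can be enlarged to a maximal injective one, which we call a *maximal injective extension* of $\mathcal A$. This paper is about how many such extensions there can be.

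Let $F(n)$ be the free group on $n\ge2$ generators. Popa [19] settled a problem of Kadison by proving that a standard generator of $L(F(n))$ generates a maximal injective subalgebra. Shen [22] proved that tensor products of these subalgebras are maximal injective in tensor products of free group factors. Cui and Ma [6] recently proved that the tensor product of any maximal injective subalgebras of two separable II$_1$ factors is maximal injective. These results concern subalgebras that are themselves tensor products.

In a single free group factor much more is known. Peterson and Thom [18] conjectured that every diffuse injective subalgebra of $L(F(n))$ has a unique maximal injective extension. This was proved by combining the work of Hayes [10] with the random matrix theorems of Belinschi–Capitaine [1] and Bordenave–Collins [2]. Kunnawalkam Elayavalli and Patchell [14] then proposed counting extensions in other factors, and did so for certain maximal abelian subalgebras of amalgamated free products.

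In a tensor product, uniqueness fails for a trivial reason when $\mathcal A$ sits inside a proper subproduct. For groups this is the only obstruction: an amenable subgroup of $F(n_1)\times\cdots\times F(n_N)$ that projects nontrivially to every factor lies in a unique maximal amenable subgroup. We show that the analogous statement for von Neumann algebras is false, and we find the statement that replaces it. Write $\mathcal R_0$ for the hyperfinite II$_1$ factor.

**Theorem.** *Let $1\le N<\infty$, let $n_1,\dots,n_N\ge 2$ be integers, and let $\mathcal B$ be an injective finite von Neumann algebra with separable predual. Put $\mathcal M=\mathcal B\otimes L(F(n_1))\otimes\cdots\otimes L(F(n_N))$.*

1. *Let $\mathcal A\subset \mathcal M$ be injective with $\mathcal A'\cap\mathcal M\subset\mathcal A$. There is a family of at most $3^N$ injective subalgebras containing $\mathcal A$ with the following property. For every injective $\mathcal Q$ with $\mathcal A\subset\mathcal Q\subset\mathcal M$, there is a finite partition of unity by projections $p$ in the center of $\mathcal A$ such that each $p\mathcal Qp$ lies in a member of the family. In particular, an irreducible hyperfinite subfactor of $\mathcal M$ has at most $3^N$ maximal injective extensions.*
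2. *If $\mathcal B=\mathcal R_0$, some irreducible hyperfinite subfactor has exactly $3^N$ maximal injective extensions.*
3. *If $\mathcal B=\mathbb C$ and $N\ge2$, some irreducible hyperfinite subfactor has at least $3^{N-1}$ maximal injective extensions.*

Part (1) applies to every maximal abelian subalgebra. The projections appear, as they do in [14], because two extensions $\mathcal Q_1,\mathcal Q_2$ can be glued into $p\mathcal Q_1p\oplus(1-p)\mathcal Q_2(1-p)$. When $N$ is infinite, the McDuff factors considered in [22] contain irreducible hyperfinite subfactors with continuum many maximal injective extensions.

The upper bound comes from a statement about an arbitrary trace-preserving action of a free group (Lemma 4.1). The subalgebra $\mathcal A$ behaves like a group of translations along a line in a tree. Its three possible extensions are the stabilizers of either endpoint and of the unordered pair of endpoints. For subgroups of $F(n)$ these coincide, but for subalgebras they need not. Thus the Peterson–Thom conjecture has no relative version for crossed products, even for free ergodic actions on probability spaces (Remark 3).

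We study injective subalgebras through central states on a boundary crossed product, following Boutonnet and Carderi [3]. We place these states on a corner of the bidual, as in [8]. The picture of two opposite boundary realizations comes from the "duplicity" of Kuhn and Steger for representations of free groups; see [11]. The $L^4$ estimate in Lemma 3.1 is due to Ozawa [16] and Mei–Ricard [15]. The examples use a coupling to a shift of the kind that appears in Kümmerer's Markov dilations [13]. No random matrices are used.

Section 2 collects background and describes relative amenability in terms of the boundary. Section 3 contains the technical lemmas on central states. Section 4 constructs the examples and proves the main result, Theorem 4.1.

We do not determine the exact maximum when $\mathcal B=\mathbb C$ and $N\ge2$. The Peterson–Thom theorem, which is the case $N=1$, suggests that it may be $3^{N-1}$.

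## 2. Preliminaries

Throughout, $\mathcal M$ is a finite von Neumann algebra with separable predual and a faithful normal tracial state $\tau$. Subalgebras are unital von Neumann subalgebras. We fix a free ultrafilter $\omega$ on $\mathbb N$ and view $L^2(\mathcal M^\omega)$ as a subspace of the Hilbert space ultrapower $L^2(\mathcal M)^\omega$. A bounded operator and its ultrapower are denoted by the same letter.

We use the following facts from [5]. Subalgebras of finite injective algebras are injective. An increasing union of injective algebras generates an injective algebra. So does an injective algebra together with a unitary that normalizes it.

A functional $\phi$ on an algebra containing $\mathcal Q$ is *$\mathcal Q$-central* if $\phi(xT)=\phi(Tx)$ for all $x\in\mathcal Q$ and all $T$. If $\phi$ is also positive and normal, its support commutes with $\mathcal Q$.

A subalgebra $\mathcal Q\subset\mathcal M$ is *amenable relative to* $\mathcal N\subset\mathcal M$ if the basic construction $\langle\mathcal M,e_{\mathcal N}\rangle$ has a $\mathcal Q$-central state extending $\tau$ [17]. An injective $\mathcal Q$ is amenable relative to every $\mathcal N$. Conversely, amenability relative to an injective $\mathcal N$ implies injectivity.

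We write $\mathcal A\prec\mathcal N$ if a corner of $\mathcal A$ embeds into $\mathcal N$ inside $\mathcal M$ in the sense of Popa [20]. If $\mathcal A\not\prec\mathcal N$, there are unitaries $u_k\in\mathcal A$ with $\|E_{\mathcal N}(xu_ky)\|_2\to0$ for all $x,y\in\mathcal M$.

**Lemma 2.1.**

1. ([21, Proposition 2.7]) *Suppose that $\mathcal N_1$ is regular in $\mathcal M$ and that $E_{\mathcal N_1}$ commutes with $E_{\mathcal N_2}$. A subalgebra that is amenable relative to both $\mathcal N_1$ and $\mathcal N_2$ is amenable relative to $\mathcal N_1\cap\mathcal N_2$.*
2. ([23, Lemma 3.5]) *If $\mathcal A\prec\mathcal N$, then $\mathcal N'\cap\mathcal M\prec\mathcal A'\cap\mathcal M$.*

From here through Lemma 4.1, let $G=F(n)$ with $2\le n<\infty$ act on a tracial von Neumann algebra $\mathcal M_0$ by trace-preserving automorphisms, and let $\mathcal M=\mathcal M_0\rtimes G$. We expand $x\in L^2(\mathcal M)$ as $\sum_g x_g\lambda(g)$. Let $\mathcal F\subset\mathcal M$ be the $*$-algebra of finite sums, and $\overline{\mathcal F}$ its norm closure.

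Let $\partial G$ be the space of infinite reduced words, and put
$$\mathcal C=(C(\partial G)\otimes\mathcal M_0)\rtimes_r G\ \supset\ \overline{\mathcal F}.$$
The action on $\partial G$ is amenable, so $\mathcal C$ is also the full crossed product [4, Theorem 4.3.4]. Let $z$ be the central projection of $\overline{\mathcal F}^{**}$ with $z\overline{\mathcal F}^{**}=\mathcal M$, and put
$$\mathcal E=z\,\mathcal C^{**}z .$$
Then $\mathcal M$ is a unital von Neumann subalgebra of $\mathcal E$. The positive normal functionals on $\mathcal E$ correspond to the positive functionals on $\mathcal C$ whose restriction to $\overline{\mathcal F}$ extends normally to $\mathcal M$. Functionals and representations of $\mathcal C$ are always extended normally to $\mathcal C^{**}$.

**Lemma 2.2.** *A subalgebra $\mathcal Q\subset\mathcal M$ is amenable relative to $\mathcal M_0$ if and only if $\mathcal E$ has a $\mathcal Q$-central normal state extending $\tau$.*

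**Proof:** Put $\mathcal T=\langle\mathcal M,e_{\mathcal M_0}\rangle$ and fix $\zeta_0\in\partial G$. The formula
$$\iota(f)=\sum_g f(g\zeta_0)\,\lambda(g)e_{\mathcal M_0}\lambda(g)^*\qquad(f\in C(\partial G))$$
extends the inclusion of $\mathcal F$ to a $*$-homomorphism $\iota:\mathcal C\to\mathcal T$.

Let $\Omega$ be a $\mathcal Q$-central state on $\mathcal T$ extending $\tau$. Then $\phi=\Omega\circ\iota$ is a normal state on $\mathcal E$ extending $\tau$. Given $x\in\mathcal Q$, choose $x_k\in\mathcal F$ with $\|x_k-x\|_2\to0$. By the Cauchy–Schwarz inequality, for $T\in\mathcal C$,
$$\phi(Tx)=\lim_k\Omega(\iota(T)x_k)=\Omega(\iota(T)x)=\Omega(x\iota(T))=\lim_k\Omega(x_k\iota(T))=\phi(xT).$$
So $\phi$ is $\mathcal Q$-central.

For the converse it suffices to find a unital completely positive $\mathcal M$-bimodule map $\Psi:\mathcal T\to\mathcal E$. Identify $T\in\mathcal T$ with the matrix $(T_{g,h})$ over $\mathcal M_0$ given by $e_{\mathcal M_0}\lambda(g)^*T\lambda(h)e_{\mathcal M_0}=T_{g,h}e_{\mathcal M_0}$. Let $\chi_g$ be the indicator function of the infinite words beginning with $g$. The maps
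$$\Psi_k(T)=\frac1k\sum_{|g|,|h|<k}\chi_g\,\lambda(g)T_{g,h}\lambda(h)^*\chi_h$$
from $\mathcal T$ to $\mathcal C$ are unital and completely positive.

For $a\in\mathcal M_0$ and $t\in G$ we have $\Psi_k(a\lambda(t))=c_{k,t}\,a\lambda(t)$. Here $kc_{k,t}(\zeta)$ is the number of vertices that lie among the first $k$ vertices of both rays $[e,\zeta)$ and $[t,\zeta)$. Hence $1-|t|/k\le c_{k,t}\le1$, and a point-weak$^*$ cluster point $\Psi'$ of the maps $z\Psi_k(\cdot)z$ is the identity on $\mathcal F$.

By [7], there are finitely supported functions $\varphi_j$ on $G$, tending pointwise to $1$, such that the maps $\mu_j(T)=(\varphi_j(gh^{-1})T_{g,h})$ satisfy $\|\mu_j\|_{cb}\to1$. For $x\in\mathcal M$ we have $\mu_j(x)\in\mathcal F$ and $\mu_j(x)\to x$ in the weak$^*$ topology. So a cluster point $\Psi$ of the maps $\Psi'\circ\mu_j$ is completely contractive and is the identity on $\mathcal M$. It is therefore completely positive and $\mathcal M$-bimodular. Q.E.D.

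## 3. Some Technical Lemmas

Suppose that $f\in C(\partial G)$ depends only on the first $k$ letters. For $|g|\ge k$, let $\tilde f(g)$ be the value of $f$ on words beginning with $g$, and put $\tilde f(g)=0$ for $|g|<k$. Changing $k$ changes only finitely many values. Define operators on $L^2(\mathcal M)$ by
$$L_fx=\sum_g\tilde f(g)\,x_g\lambda(g),\qquad R_fx=\sum_g\tilde f(g^{-1})\,x_g\lambda(g).$$
Their norms are at most $\|f\|$.

Let $\mathcal K$ be the space of $y=(y_k)_k\in L^2(\mathcal M^\omega)$ such that $\lim_{k\to\omega}\|(y_k)_g\|_2=0$ for every $g$. It is the orthogonal complement of the subalgebra generated by $\mathcal M_0^\omega$ and $\lambda(G)$. Hence it is a self-adjoint $\mathcal M$-bimodule in which $\mathcal K\cap\mathcal M^\omega$ is dense.

**Lemma 3.1.** *The space $\mathcal K$ is invariant under $L_f$ and $R_f$. The formulas $fy=L_fy$ and $yf=R_fy$ extend its $\mathcal M$-bimodule structure to a normal $\mathcal E$-bimodule structure, and $(TyS)^*=S^*y^*T^*$ for $S,T\in\mathcal E$.*

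**Proof:** Let $\varepsilon:G\to\{\pm1\}$ depend only on the first letter, with $\varepsilon(e)=1$. Let $H$ and $H'$ multiply $x_g$ by $\varepsilon(g)$ and $\varepsilon(g^{-1})$, respectively. If $g\ne h$, then $gh^{-1}$ has the same first letter as $g$, or $hg^{-1}$ has the same first letter as $h$. So
$$(\varepsilon(gh^{-1})-\varepsilon(g))\,(\varepsilon(hg^{-1})-\varepsilon(h))=0 .$$
Consequently, for $x\in\mathcal F$, the elements
$$Hx\,(Hx)^*\qquad\text{and}\qquad H\big(x(Hx)^*\big)+H'\big((Hx)x^*\big)-HH'(xx^*)$$
have the same coefficients at all $g\neq e$. The coefficient of the first at $e$ is $E_{\mathcal M_0}(xx^*)$. Taking $2$-norms gives
$$\|Hx\|_4^2\le2\|x\|_4\|Hx\|_4+2\|x\|_4^2,$$
so $\|Hx\|_4\le3\|x\|_4$.

Every element of $\mathcal M^\omega$ has a bounded representative in $\mathcal F$, and every sequence bounded in $\|\cdot\|_4$ defines a vector of $L^2(\mathcal M^\omega)$. It follows that $L_f$ preserves $\mathcal K$ when $f$ depends only on the first letter.

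Now consider the vectors of $L^2(\mathcal M)^\omega$ all of whose coefficients tend to zero. On these vectors, $f\mapsto L_f$ is a $G$-covariant $*$-representation. It commutes with left multiplication by $\mathcal M_0$ and with right multiplication by $\mathcal F$. Indeed, each of the required identities fails at only finitely many coefficients. The translates of the functions of the first letter span all locally constant functions, so every $L_f$ preserves $\mathcal K$.

We obtain a representation of $\mathcal C$ on $\mathcal K$. Since $\mathcal M$ acts normally, $z$ acts as the identity, and we have a normal unital representation of $\mathcal E$. Define the right action by $yS=(S^*y^*)^*$. Then $yf=R_fy$. The two actions commute because their generators do. Q.E.D.

The next lemma is a version of the following fact about trees. If a long word $g$ does not cancel far into $\zeta\in\partial G$, then $g\zeta$ begins as $g$ does.

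**Lemma 3.2.** *Let $p\in\mathcal M$ be a projection, and let $\phi$ be a positive normal functional on $\mathcal E$ with $\phi|_{\mathcal M}=\tau(p\,\cdot)$. Let $s\le p$ be its support, and let $(\mathcal H,\xi)$ be its GNS representation on $\mathcal C$. Define $V:L^2(\mathcal M)\to\mathcal H$ by $Vx=x\xi$, so that $V^*Vx=xp$. Then, in $\mathcal H^\omega$,*
$$T\,Vy=V(Ty)\qquad\text{for all }T\in\mathcal C\text{ and }y\in\mathcal K(p-s).$$

**Proof:** Fix a locally constant $f$, and define a bounded operator $D:\mathcal K\to\mathcal H^\omega$ by $Dy=f\,Vy-V(fy)$. For $x\in\mathcal F$ and $\eta\in\mathcal H$, put
$$d(x,\eta)=fx\eta-(L_fx)\eta=\sum_g x_g\lambda(g)\big(f(g\,\cdot)-\tilde f(g)\big)\eta .$$
If $y\in\mathcal K$ is represented by elements $y_k\in\mathcal F$, then $Dy=(d(y_k,\xi))_k$. We claim that
$$D(yS)=(d(y_k,S\xi))_k \tag{1}$$
whenever $S=f'b$ with $f'$ locally constant and $b\in\mathcal F$.

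To see this, note that
$$d(y_k,f'b\xi)-d(R_{f'}y_k,b\xi)=\sum_g (y_k)_g\lambda(g)\,c_g\,b\xi,$$
where
$$c_g(\zeta)=\big(f(g\zeta)-\tilde f(g)\big)\big(f'(\zeta)-\tilde f'(g^{-1})\big).$$
Suppose that $f$ and $f'$ depend on the first $m$ letters and that $|g|\ge2m$. If at least $m$ letters cancel in $g\zeta$, the second factor of $c_g(\zeta)$ vanishes. Otherwise the first factor vanishes. So only finitely many $g$ contribute to the sum. Since $\mathcal M_0$ commutes with $C(\partial G)$, each of these terms has norm at most $\|c_g\|\,\|b\|\,\|(y_k)_g\|_2$, which tends to zero.

Next, with $x_k=R_{f'}y_k$, we have
$$d(x_k,b\xi)-d(x_kb,\xi)=V\big(L_f(x_kb)-(L_fx_k)b\big).$$
This tends to zero by Lemma 3.1. Since $yS=(x_kb)_k$, we obtain (1). By linearity, (1) holds for all $S$ in a dense $*$-subalgebra of $\mathcal C$.

Now let $y,y'\in\mathcal K$ be represented by contractions $y_k,y_k'\in\mathcal F$. Then
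$$|\langle d(y_k,S\xi),y_k'\xi\rangle|\le|\langle fy_kS\xi,y_k'\xi\rangle|+|\langle S\xi,(L_fy_k)^*y_k'\xi\rangle|\le2\|f\|\,\|S\xi\|,$$
because $\|(L_fy_k)^*y_k'\|_2\le\|f\|$. By (1),
$$|\langle D(yS),Vy'\rangle|\le2\|f\|\,\|S\xi\| .$$
Kaplansky's density theorem extends this inequality to all $S\in\mathcal C^{**}$. Take $S=p-s$, for which $S\xi=0$. By linearity and density,
$$\langle f\,Vy,Vy'\rangle=\langle V(fy),Vy'\rangle\qquad(y\in\mathcal K(p-s),\ y'\in\mathcal K).\tag{2}$$

The operator $V$ is isometric on the left submodule $\mathcal K(p-s)$. Taking $y'=fy$ in (2) gives $\langle fVy,V(fy)\rangle=\|fy\|^2$. Replacing $f$ by $|f|^2$ and taking $y'=y$ gives $\|fVy\|^2=\|fy\|^2$. Hence $fVy=V(fy)$. Since $V$ also intertwines the actions of $\mathcal F$, the lemma follows. Q.E.D.

For the rest of this section, fix a subalgebra $\mathcal A\subset\mathcal M$ with $\mathcal A\not\prec\mathcal M_0$ and $\mathcal A'\cap\mathcal M\subset\mathcal A$. Write $\mathcal Z=\mathcal A'\cap\mathcal M$ for its center. Since $\mathcal A\not\prec\mathcal M_0$, we may also fix a unitary $u=(u_k)_k\in\mathcal A^\omega\cap\mathcal K$, with each $u_k$ a unitary of $\mathcal A$.

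For a projection $p\in\mathcal Z$, let $\mathcal S(p)$ be the set of $\mathcal A$-central positive normal functionals on $\mathcal E$ whose restriction to $\mathcal M$ is $\tau(p\,\cdot)$.

**Lemma 3.3.** *If $p\ne0$, then $\mathcal S(p)$ does not contain three functionals with pairwise orthogonal supports. If two of its elements have orthogonal supports $s_+$ and $s_-$, then*
$$us_++s_+u=up.\tag{3}$$

**Proof:** Let $\phi\in\mathcal S(p)$ have support $s$, and put $y=u(p-s)$. For $T\in\mathcal C$, Lemma 3.2 gives
$$\langle Ty,u\rangle=\langle V(Ty),Vu\rangle=\langle Vy,T^*Vu\rangle .$$
By centrality, $\|T^*u_k\xi\|^2=\phi(TT^*)$. Thus $|\langle Ty,u\rangle|\le\phi(TT^*)^{1/2}$, and this inequality extends to $T\in\mathcal C^{**}$. For $T=p-s$ it gives $\langle(p-s)u(p-s),u\rangle=0$. The map $x\mapsto(p-s)x(p-s)$ is an orthogonal projection of $\mathcal K$, so
$$(p-s)\,u\,(p-s)=0.\tag{4}$$

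Suppose that $s_1,s_2,s_3$ are pairwise orthogonal supports of elements of $\mathcal S(p)$, and put $s_4=p-s_1-s_2-s_3$. For any $i,j\le4$ there is $l\le3$ different from both. Then $s_i,s_j\le p-s_l$, so $s_ius_j=0$ by (4). Summing over $i$ and $j$ gives $pup=0$. This is impossible, because $p$ commutes with $u$ and $p\neq0$.

With two supports, the same reasoning gives $up=s_+us_-+s_-us_+$. Hence $us_+=s_-us_+$ and $s_+u=s_+us_-$, which proves (3). Q.E.D.

**Lemma 3.4.** *Let $\phi_+,\phi_-\in\mathcal S(p)$ have orthogonal supports $s_+,s_-$, and put $s=s_++s_-$. Then:*

1. *$\phi_++\phi_-$ is a trace on $s\mathcal Es$;*
2. *every projection in $\mathcal A'\cap s\mathcal Es$ equals $a_+s_++a_-s_-$ for some projections $a_\pm\in\mathcal Zp$.*

**Proof:** Let $(\mathcal H_+,\xi_+)$ and $V$ be associated with $\phi_+$ as in Lemma 3.2. We first show that $V$ is onto.

For a unitary $a\in\mathcal A$, centrality shows that $\rho(a):T\xi_+\mapsto Ta\xi_+$ is a unitary operator commuting with $\mathcal C$. It satisfies $\rho(a)Vx=V(xa)$. Fix $T\in\mathcal C$ and put $X=(1-VV^*)TV$. Then $X(xa)=\rho(a)Xx$.

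Let $v$ be any unitary in $\mathcal A^\omega\cap\mathcal K$, and let $x\in\mathcal M$. By the last identity, $\|Xx\|=\|X(xv)\|$. The operator $X$ vanishes on $\mathcal K(1-p)$, and by Lemma 3.2 it vanishes on $\mathcal K(p-s_+)$. Therefore
$$\|Xx\|^2\le\|X\|^2\,\|xvs_+\|^2=\|X\|^2\,\tau(x^*x\,h_v),\tag{5}$$
where $h_v\in\mathcal M$ is the positive contraction defined by $\tau(xh_v)=\langle xvs_+,v\rangle$.

We have $h_{av}=ah_va^*$ for unitaries $a\in\mathcal A$. The weakly closed convex hull of these elements contains $E_{\mathcal Z}(h_v)$. So (5) remains true with $h_v$ replaced by $\frac12E_{\mathcal Z}(h_u+h_{u^*})$.

Every $c\in\mathcal Z$ commutes with $u$. Hence
$$\tau(ch_u)=\langle us_+c,u\rangle,\qquad \tau(ch_{u^*})=\langle u,s_+uc^*\rangle=\langle s_+uc,u\rangle .$$
By (3), these add up to $\tau(pc)$. Thus $E_{\mathcal Z}(h_u+h_{u^*})=p$, and (5) yields $\|X\|^2\le\frac12\|X\|^2$. So $X=0$. The range of $V$ is therefore invariant under $\mathcal C$. It contains $\xi_+$, so it is all of $\mathcal H_+$.

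The same argument applies to $\phi_-$. We may thus identify each of $\mathcal H_\pm$ with $L^2(\mathcal M)p$ as a left $\mathcal M$-module. Under this identification $\xi_\pm=p$, and $\rho(a)$ is right multiplication by $a$. In particular, $\mathcal E$ acts normally and unitally on $\mathcal H_+\oplus\mathcal H_-$.

(1) Let $\mathcal D$ be the commutant of $\mathcal E$ on $\mathcal H_+\oplus\mathcal H_-$, and put $\xi=\xi_++\xi_-$. The commutant of $\mathcal M$ is a copy of $M_2(p\mathcal Mp)^{op}$. It contains $\mathcal D$, and it carries the trace
$$Y\mapsto\langle Y\xi_+,\xi_+\rangle+\langle Y\xi_-,\xi_-\rangle .$$
For $Y\in\mathcal D$ we have $\langle Y\xi_\pm,\xi_\mp\rangle=\langle Ys_\pm\xi_\pm,s_\mp\xi_\mp\rangle=0$. So $\xi$ is a trace vector for $\mathcal D$.

The vector $\xi$ implements $\phi_++\phi_-$ on $\mathcal E$, so $s$ acts as the projection onto $\overline{\mathcal D\xi}$. On this subspace $\xi$ is a cyclic trace vector for $\mathcal D$. It is therefore a trace vector for the commutant, which contains the image of $s\mathcal Es$.

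(2) Let $P\in\mathcal A'\cap s\mathcal Es$ be a projection. For unitaries $a\in\mathcal A$ we have $aP\xi_\pm=Pa\xi_\pm=\rho(a)P\xi_\pm$. Hence $P\xi_\pm\in L^2(\mathcal Z)p$. Since $P$ commutes with $\mathcal Z$, it preserves the subspace $L^2(\mathcal Z)p$ of $\mathcal H_\pm$ and acts there as a projection $a_\pm\in\mathcal Zp$. Then $P\xi=(a_+s_++a_-s_-)\xi$. The conclusion follows because $\phi_++\phi_-$ is faithful on $s\mathcal Es$. Q.E.D.

## 4. Injective Extensions in Tensor Products of Free Group Factors

We first treat a single crossed product.

**Lemma 4.1.** *Let $\mathcal M=\mathcal M_0\rtimes F(n)$. Let $\mathcal A\subset\mathcal M$ be amenable relative to $\mathcal M_0$, with $\mathcal A\not\prec\mathcal M_0$ and $\mathcal A'\cap\mathcal M\subset\mathcal A$. Then there are three subalgebras $\mathcal Q_+,\mathcal Q_-,\mathcal Q_0$, containing $\mathcal A$ and amenable relative to $\mathcal M_0$, with the following property. For every $\mathcal Q\supset\mathcal A$ that is amenable relative to $\mathcal M_0$, there are four projections in the center of $\mathcal A$, with sum $1$, such that each of the four corresponding corners of $\mathcal Q$ lies in one of $\mathcal Q_+,\mathcal Q_-,\mathcal Q_0$.*

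**Proof:** We begin with a normalization. Let $\nu$ be a nonzero $\mathcal A$-central positive normal functional on $\mathcal E$. Then $\nu|_{\mathcal M}=\tau(h\,\cdot)$ for some nonzero $h\in L^1(\mathcal Z)_+$. Choose a nonzero spectral projection $p$ of $h$ on which $h$ is bounded and bounded away from zero, and put $c=h^{-1/2}p$. Then $\nu(c\cdot c)$ belongs to $\mathcal S(p)$, and its support lies under that of $\nu$.

Call a projection $p\in\mathcal Z$ *double* if $\mathcal S(p)$ contains two functionals with orthogonal supports. Let $q$ be the sum of a maximal orthogonal family of nonzero double projections. Then $q$ is double, and no nonzero projection under $1-q$ is double. Choose $\phi_\pm\in\mathcal S(q)$ with orthogonal supports $s_\pm$, and put
$$\phi_0=\tfrac12(\phi_++\phi_-),\qquad s_0=s_++s_- .$$

By Lemma 2.2, the set $\mathcal S(1)$ is nonempty, and hence so is $\mathcal S(1-q)$. We claim that $\mathcal S(1-q)$ has only one element $\psi$. Otherwise, take the Jordan decomposition of the difference of two distinct elements. Its two parts are nonzero and $\mathcal A$-central, have orthogonal supports under $1-q$, and agree on $\mathcal M$. Normalizing both with the same $c$ produces a nonzero double projection under $1-q$, a contradiction.

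For $\alpha\in\{+,-,0\}$, define
$$\mathcal Q_\alpha=\{x\in\mathcal M:\ (\psi+\phi_\alpha)(xT)=(\psi+\phi_\alpha)(Tx)\text{ for all }T\in\mathcal E\}.$$
This is a subalgebra containing $\mathcal A$. Since $\psi+\phi_\alpha\in\mathcal S(1)$, it is amenable relative to $\mathcal M_0$ by Lemma 2.2.

Now let $\mathcal Q$ be as in the statement. Choose a $\mathcal Q$-central $\phi\in\mathcal S(1)$. Its support $P$ commutes with $\mathcal Q$.

We have $\phi(q-s_0)=0$. If not, normalizing $\phi((q-s_0)\cdot(q-s_0))$ gives an element of $\mathcal S(p)$, for some nonzero $p\le q$, with support orthogonal to $s_0$. Together with $\phi_+(p\,\cdot)$ and $\phi_-(p\,\cdot)$, this contradicts Lemma 3.3.

Hence $Pq$ is a projection in $\mathcal A'\cap s_0\mathcal Es_0$. By Lemma 3.4(2), $Pq=a_+s_++a_-s_-$ with projections $a_\pm\in\mathcal Zq$. Put
$$p_+=a_+(1-a_-),\qquad p_-=a_-(1-a_+),\qquad p_0=a_+a_- .$$
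Then $Pp_\alpha=s_\alpha p_\alpha$. The projection $q-p_+-p_--p_0$ is orthogonal to $P$, so it vanishes, because $\phi$ is faithful on $\mathcal M$.

Let $x\in p_\alpha\mathcal Qp_\alpha$. Then $xs_\alpha=xP=Px=s_\alpha x$. By Lemma 3.4(1), the functional $\phi_\alpha$ is a trace on $s_\alpha\mathcal Es_\alpha$, and its support is $s_\alpha$. So $\phi_\alpha(xT)=\phi_\alpha(Tx)$ for all $T\in\mathcal E$. Also $\psi(xT)=\psi(Tx)=0$, since $x=qxq$. Thus $x\in\mathcal Q_\alpha$.

Finally, let $x\in(1-q)\mathcal Q(1-q)$. Uniqueness of $\psi$ gives $\psi=\phi((1-q)\,\cdot)$. Hence
$$\psi(xT)=\phi(xT)=\phi(Tx)=\psi(Tx),$$
while $\phi_\alpha(xT)=\phi_\alpha(Tx)=0$. So $x$ lies in every $\mathcal Q_\alpha$. The required projections are $p_+,p_-,p_0$ and $1-q$. Q.E.D.

The next lemma shows that all three algebras can be needed.

**Lemma 4.2.** *The factor $\mathcal R_0\otimes L(F(n))$ contains an irreducible hyperfinite subfactor $\mathcal A$ and three injective subalgebras $\mathcal P_+,\mathcal P_-,\mathcal P_0\supset\mathcal A$, any two of which generate an algebra containing $1\otimes L(F(n))$. Moreover, $\mathcal A$ contains a diffuse subalgebra of $\mathcal R_0\otimes1$.*

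**Proof:** Let $S\subset F(n)$ consist of the identity, the generators and their inverses. Let $W=B(\ell^2S)$, with matrix units $m_{g,h}$, and let $\kappa$ be the automorphism $m_{g,h}\mapsto m_{g^{-1},h^{-1}}$. Form the tracial tensor products
$$\mathcal W=\bigotimes_{j\in\mathbb Z}W,\qquad\mathcal L=\bigotimes_{j\in\mathbb Z}M_2(\mathbb C).$$
We write $x^{(j)}$ for $x$ placed at the site $j$. We write $\mathcal W_{\ge j}$ and $\mathcal W_{\le j}$ for the tensor products over the indicated sites.

Let $t$ act on both algebras by $x^{(j)}\mapsto x^{(j+1)}$. Let $r$ act on $\mathcal W$ by $x^{(j)}\mapsto\kappa(x)^{(1-j)}$, and on $\mathcal L$ by $x^{(j)}\mapsto x^{(1-j)}$. This is an action of the infinite dihedral group $D_\infty$. It is outer on $\mathcal L$, since every nontrivial element moves infinitely many sites. By [5], we may identify $\mathcal R_0$ with $(\mathcal W\otimes\mathcal L)\rtimes D_\infty$. We denote the implementing unitaries again by $t$ and $r$.

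In $\mathcal R_0\otimes L(F(n))$, put
$$w=\sum_{g\in S}m_{g,g}^{(0)}\otimes\lambda(g),\qquad u=tw .$$
Then $rwr=tw^*t^*$, and so $rur=u^*$. Define
$$\mathcal A=\mathcal L\vee\{u\}'',\quad\mathcal P_+=\mathcal A\vee\mathcal W_{\ge1},\quad\mathcal P_-=\mathcal A\vee\mathcal W_{\le0},\quad\mathcal P_0=\mathcal A\vee\{r\}''.$$

The unitary $u$ normalizes $\mathcal L$, and $r$ normalizes $\mathcal A$. So $\mathcal A$ and $\mathcal P_0$ are injective. Since $u\mathcal W_{\ge1}u^*=\mathcal W_{\ge2}$, the injective algebras $u^{-k}(\mathcal W_{\ge1}\otimes\mathcal L)u^k$ increase with $k$. They generate an injective algebra normalized by $u$. Thus $\mathcal P_+$ is injective, and so is $\mathcal P_-=r\mathcal P_+r$.

The algebra generated by any two of $\mathcal P_+,\mathcal P_-,\mathcal P_0$ contains $\mathcal P_+\vee\mathcal P_-$. The latter contains $W^{(0)}$, and it contains
$$u^*m_{e,g}^{(1)}u=w^*m_{e,g}^{(0)}w=m_{e,g}^{(0)}\otimes\lambda(g)\qquad(g\in S).$$
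Hence it contains $1\otimes L(F(n))$.

It remains to prove irreducibility. By outerness, the relative commutant of $\mathcal L$ is $\mathcal X=\mathcal W\otimes L(F(n))$. So we must show that $\theta=\operatorname{Ad}u$ is ergodic on $\mathcal X$. Put
$$\mathcal X_+=\mathcal W_{\ge1}\otimes L(F(n)),\qquad\mathcal X_-=\mathcal W_{\le0}\otimes L(F(n)).$$
Let $E$ be the conditional expectation of $\mathcal X$ onto $L(F(n))$, and put $\Phi(x)=|S|^{-1}\sum_{g\in S}\lambda(g)x\lambda(g)^*$. Checking on elementary tensors, we find that $\theta(\mathcal X_+)\subset\mathcal X_+$, that $E\theta=\Phi E$ on $\mathcal X_+$, and that
$$\tau(y'\theta^k(y))=\tau\big(E(y')\,\Phi^k(E(y))\big)\qquad(y\in\mathcal X_+,\ y'\in\mathcal X_-,\ k\ge0).$$
The only $\Phi$-fixed vectors in $L^2(L(F(n)))$ are the scalars, because $S$ generates an ICC group. By the mean ergodic theorem, the Cesàro means of $\tau(y'\theta^k(y))$ converge to $\tau(y')\tau(y)$.

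If $y,y'\in\mathcal X$ involve only finitely many sites, then $\theta^l(y)\in\mathcal X_+$ and $\theta^{-l}(y')\in\mathcal X_-$ for large $l$. So the same convergence holds for such $y$ and $y'$, and by density for all elements of $\mathcal X$. Therefore $\theta$ is ergodic. Q.E.D.

We can now prove the main result.

**Theorem 4.1.** *Let $1\le N<\infty$, let $n_1,\dots,n_N\ge2$ be integers, and let $\mathcal M=\mathcal B\otimes\bigotimes_{i=1}^NL(F(n_i))$, where $\mathcal B$ is finite and injective with separable predual. Then statements (1), (2) and (3) of the Theorem in the introduction hold.*

We divide the proof into the upper bound and the lower bounds.

**Proposition 4.1.** *Let $\mathcal A\subset\mathcal M$ be injective with $\mathcal A'\cap\mathcal M\subset\mathcal A$. There are injective subalgebras $\mathcal Q_\alpha\supset\mathcal A$, indexed by $\alpha\in\{+,-,0\}^N$, with the following property. For every injective $\mathcal Q\supset\mathcal A$, there is a finite partition of unity by projections $p$ in the center of $\mathcal A$ such that each $p\mathcal Qp$ lies in some $\mathcal Q_\alpha$. If $\mathcal A$ is a factor, every maximal injective extension of $\mathcal A$ is one of the $\mathcal Q_\alpha$.*

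**Proposition 4.2.** *If $\mathcal B=\mathcal R_0$, some irreducible hyperfinite subfactor of $\mathcal M$ has at least $3^N$ maximal injective extensions. If $\mathcal B=\mathbb C$ and $N\ge2$, some irreducible hyperfinite subfactor has at least $3^{N-1}$.*

**Proof of Proposition 4.1:** Let $\mathcal N_i$ be the tensor product obtained by omitting $L(F(n_i))$. Then $\mathcal M=\mathcal N_i\rtimes F(n_i)$ for the trivial action. The algebra $\mathcal N_i'\cap\mathcal M$ is of type II$_1$, while $\mathcal A'\cap\mathcal M$ is abelian. By Lemma 2.1(2), $\mathcal A\not\prec\mathcal N_i$.

Lemma 4.1 therefore gives algebras $\mathcal Q^i_+,\mathcal Q^i_-,\mathcal Q^i_0$ for each $i$. Put
$$\mathcal Q_\alpha=\bigcap_{i=1}^N\mathcal Q^i_{\alpha_i}.$$
This algebra is amenable relative to every $\mathcal N_i$. By repeated use of Lemma 2.1(1), it is amenable relative to $\bigcap_i\mathcal N_i=\mathcal B$, and hence injective.

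An injective $\mathcal Q\supset\mathcal A$ is amenable relative to every $\mathcal N_i$. Lemma 4.1 gives a partition of unity in the center of $\mathcal A$ for each $i$, and their common refinement has the required property. If $\mathcal A$ is a factor, the partition is trivial, so $\mathcal Q\subset\mathcal Q_\alpha$ for some $\alpha$. If $\mathcal Q$ is maximal injective, this inclusion is an equality. Q.E.D.

**Proof of Proposition 4.2:** Suppose first that $\mathcal B=\mathcal R_0$. Then $\mathcal M\cong\bigotimes_{i=1}^N(\mathcal R_0\otimes L(F(n_i)))$. Choose $\mathcal A^i$ and $\mathcal P^i_+,\mathcal P^i_-,\mathcal P^i_0$ in the $i$-th factor by Lemma 4.2. The hyperfinite subfactor $\bigotimes_i\mathcal A^i$ is irreducible, and it lies in each of the $3^N$ injective algebras $\bigotimes_i\mathcal P^i_{\alpha_i}$. Any two of these generate an algebra containing some $L(F(n_i))$, which is not injective. So no two of them lie in the same maximal injective subalgebra.

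Now suppose that $\mathcal B=\mathbb C$ and $N\ge2$. By [9], we may write $L(F(n_1))=\mathcal R_0*L(F(n_1-1))$, where $F(1)=\mathbb Z$. Apply the preceding construction inside
$$\mathcal R_0\otimes\bigotimes_{i=2}^NL(F(n_i))\ \subset\ \mathcal M .$$
We obtain a subfactor $\mathcal A$, irreducible in this subalgebra, together with $3^{N-1}$ injective algebras containing it, no two of which generate an injective algebra.

The subfactor $\mathcal A$ contains a diffuse subalgebra $\mathcal L$ of $\mathcal R_0$. The relative commutant of $\mathcal L$ in the free product $L(F(n_1))$ lies in $\mathcal R_0$ [12, Theorem 1.1]. Hence $\mathcal A'\cap\mathcal M\subset\mathcal R_0\otimes\bigotimes_{i\ge2}L(F(n_i))$, and $\mathcal A$ is irreducible in $\mathcal M$. Q.E.D.

The two propositions together prove Theorem 4.1.

**Remark 1.** In the McDuff factor $\bigotimes_{i=1}^\infty L(F(n_i))$, group the tensor factors in pairs and take the tensor product of the examples from Proposition 4.2. The result is an irreducible hyperfinite subfactor. It lies in a family of injective algebras indexed by $\{+,-,0\}^{\mathbb N}$, no two of which generate an injective algebra. So it has continuum many maximal injective extensions.

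**Remark 2.** Uniqueness also fails for maximal abelian subalgebras. In Lemma 4.2, the algebra $\{u\}''$ lies in $\mathcal P_+,\mathcal P_-$ and $\mathcal P_0$, and it is maximal abelian. Indeed, $\operatorname{Ad}u$ is ergodic on $\mathcal X\otimes\mathcal L$, being the product of an ergodic and a mixing automorphism. Suppose that $\sum_k y_ku^k+\sum_k y_k'u^kr$, with coefficients in $\mathcal X\otimes\mathcal L$, commutes with $u$. Then every $y_k$ is a scalar. Also $\|y'_{k+2}\|_2=\|y_k'\|_2$ for all $k$, which forces $y_k'=0$.

**Remark 3.** Uniqueness of extensions relative to $\mathcal M_0$ fails even when $\mathcal M_0$ is abelian and the action is free and ergodic. Let the generators $t,a,b$ of $F(3)$ act on $(\mathbb Z/3)^{\mathbb Z}$ by the shift, by adding $1$ to the coordinate $0$, and trivially. Take the product of this action with a Bernoulli action.

Let $x_j$ be the unitary of order three given by the $j$-th coordinate. The factor $\{x_0,\lambda(a),\lambda(b)\}''\cong M_3(\mathbb C)\otimes L(F(4))$ commutes with $x_j$ for $j\ne0$. It contains two free unitaries with the same distribution as $x_0$, and hence a unitary $w$ such that $w^*x_0w$ is free from $x_0$. Put $u=\lambda(t)w$.

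As in Lemma 4.2, the algebras $\{u,x_j:j\ge1\}''$ and $\{u,x_j:j\le0\}''$ are injective. Together they generate an algebra containing $x_0$ and $u^*x_1u=w^*x_0w$, which is not injective. Finally, $\{u\}''\not\prec\mathcal M_0$, because $u^k$ is supported on words whose exponent sum in $t$ equals $k$.

## References

1. S. Belinschi and M. Capitaine, "Strong convergence of tensor products of independent G.U.E. matrices," arXiv:2205.07695.
2. C. Bordenave and B. Collins, "Norm of matrix-valued polynomials in random unitaries and permutations," arXiv:2304.05714.
3. R. Boutonnet and A. Carderi, "Maximal amenable von Neumann subalgebras arising from maximal amenable subgroups," Geom. Funct. Anal. 25 (2015), 1688–1705.
4. N. Brown and N. Ozawa, "C\*-Algebras and Finite-Dimensional Approximations," Amer. Math. Soc., Providence, 2008.
5. A. Connes, "Classification of injective factors," Ann. of Math. 104 (1976), 73–115.
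6. L. Cui and M. Ma, "Tensor products of maximal injective subalgebras in separable type II$_1$ factors," arXiv:2612.12866.
7. J. De Cannière and U. Haagerup, "Multipliers of the Fourier algebras of some simple Lie groups and their discrete subgroups," Amer. J. Math. 107 (1985), 455–500.
8. C. Ding, S. Kunnawalkam Elayavalli and J. Peterson, "Properly proximal von Neumann algebras," Duke Math. J. 172 (2023), 2821–2894.
9. K. Dykema, "Free products of hyperfinite von Neumann algebras and free dimension," Duke Math. J. 69 (1993), 97–119.
10. B. Hayes, "A random matrix approach to the Peterson–Thom conjecture," Indiana Univ. Math. J. 71 (2022), 1243–1297.
11. W. Hebisch, M. G. Kuhn and T. Steger, "Free group representations: duplicity on the boundary," arXiv:1905.03011.
12. A. Ioana, J. Peterson and S. Popa, "Amalgamated free products of weakly rigid factors and calculation of their symmetry groups," Acta Math. 200 (2008), 85–153.
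13. B. Kümmerer, "Markov dilations on W\*-algebras," J. Funct. Anal. 63 (1985), 139–177.
14. S. Kunnawalkam Elayavalli and G. Patchell, "Simplices of maximally amenable extensions in II$_1$ factors," arXiv:2410.11788.
15. T. Mei and É. Ricard, "Free Hilbert transforms," Duke Math. J. 166 (2017), 2153–2182.
16. N. Ozawa, "A comment on free group factors," Banach Center Publ. 89 (2010), 241–245.
17. N. Ozawa and S. Popa, "On a class of II$_1$ factors with at most one Cartan subalgebra," Ann. of Math. 172 (2010), 713–749.
18. J. Peterson and A. Thom, "Group cocycles and the ring of affiliated operators," Invent. Math. 185 (2011), 561–592.
19. S. Popa, "Maximal injective subalgebras in factors associated with free groups," Adv. Math. 50 (1983), 27–48.
20. S. Popa, "Strong rigidity of II$_1$ factors arising from malleable actions of w-rigid groups, I," Invent. Math. 165 (2006), 369–408.
21. S. Popa and S. Vaes, "Unique Cartan decomposition for II$_1$ factors arising from arbitrary actions of free groups," Acta Math. 212 (2014), 141–198.
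22. J. Shen, "Maximal injective subalgebras of tensor products of free group factors," J. Funct. Anal. 240 (2006), 334–348.
23. S. Vaes, "Explicit computations of all finite index bimodules for a family of II$_1$ factors," Ann. Sci. Éc. Norm. Supér. 41 (2008), 743–788.
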